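\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
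\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The optimal bound for Bpf thresholds on abelian threefolds]{The optimal bound for basepoint-freeness thresholds on abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of A.~Ito bounds the basepoint-freeness threshold of a complex polarized abelian threefold by the degrees of its abelian subvarieties.
We replace the constant $27$ in this theorem by the optimal constant $24$, describe the case of equality, and allow the base field to have any characteristic.
As a consequence, we improve the known numerical criterion for property $(N_p)$ on abelian threefolds. The new criterion is sharp for projective normality.
\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is algebraically closed, of any characteristic unless we say otherwise.
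Z.~Jiang and G.~Pareschi \cite{JP} attach to a polarized abelian variety $(X,l)$ a real number $\beta(l)\in(0,1]$, the \emph{basepoint-freeness threshold}, or \emph{Bpf threshold}.
A line bundle $L$ of class $l$ is basepoint free exactly when $\beta(l)<1$.
By \cite{JP} for $p=0$ and by F.~Caucci \cite{Cau} in general, $L$ has property $(N_p)$ when $\beta(l)<1/(p+2)$.

Following a question of A.~Ito \cite{Ito18} on $(N_p)$, Caucci asked whether $\beta(l)<t$ holds once $((tl)^{d}.Y)>d^{d}$ for all $d\geq1$ and all $d$-dimensional abelian subvarieties $Y\subset X$.
Ito settled the three dimensional case over $\C$.

\begin{thm}[{\cite[Theorem 1.2]{Ito}}]\label{thm_Ito}
Let $l$ be a polarization on a complex abelian threefold $X$, and put $B_t=tl$ for $t\in\Q_{>0}$.
If $(B_t^3)>27$, and if $(B_t^2.S)>4$ and $(B_t.C)>1$ for all abelian surfaces $S$ and elliptic curves $C$ in $X$, then $\beta(l)<t$.
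\end{thm}

The work of V.~Lozovanu \cite{Loz} had given this conclusion under the conditions $(B_t^3)>59$, $(B_t^2.S)>4$, $(B_t.C)>2$.
In higher dimensions, Jiang \cite{Jia1} obtained the statement in Caucci's question with $(2d)^d$ in place of $d^d$; see also \cite{Jia2}.
These proofs use multiplier ideals, so they need characteristic zero.

The constants $4$ and $1$ in Theorem \ref{thm_Ito} cannot be lowered.
We show that the constant $27$, the one proposed in Caucci's question, can be lowered, and we find its best value.

\begin{thm}\label{main_thm}
Let $l$ be a polarization on an abelian threefold $X$ over $k$, and put $B_t=tl$ for $t\in\Q_{>0}$. Suppose that
\[
(B_t^3)\geq 24,\qquad (B_t^2.S)>4,\qquad (B_t.C)>1
\]
for all abelian surfaces $S$ and elliptic curves $C$ in $X$.
Then $\beta(l)<t$, unless $(B_t^3)=24$ and $B_t$ is the class of a line bundle with a base point.
\end{thm}

In the exceptional case $\beta(l)=t$. This case occurs over every $k$ (Example \ref{ex_sharp}), and over $\C$ it occurs on simple threefolds.
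Thus $24$ is optimal.
We deduce Theorem \ref{main_thm} from a necessary and sufficient condition.

\begin{thm}\label{thm_iff}
Let $l$ be a polarization on an abelian threefold $X$, and let $t\in\Q_{>0}$ satisfy $((tl)^3)\geq24$.
Then $\beta(l)\geq t$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\beta(l|_Y)\geq t$ for some elliptic curve or abelian surface $Y\subset X$;
\item[(b)] $((tl)^3)=24$, and $tl$ is the class of a line bundle with a base point.
\end{itemize}
\end{thm}

In particular, $\beta(l)$ is the supremum of the thresholds of the proper abelian subvarieties whenever $\beta(l)>\sqrt[3]{4/\chi(l)}$.
On a simple abelian threefold we always have $\beta(l)^3\chi(l)\leq4$.
For syzygies we obtain the following improvement of \cite[Corollary 1.3]{Ito}.

\begin{cor}\label{cor_Np}
Let $p\geq0$ be an integer and $L$ an ample line bundle on an abelian threefold $X$.
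Suppose that $(L^3)>24(p+2)^3$, and that $(L^2.S)>4(p+2)^2$ and $(L.C)>p+2$ for all abelian surfaces $S$ and elliptic curves $C$ in $X$.
Then $L$ has property $(N_p)$.
The same holds when $(L^3)=24(p+2)^3$, provided that the class of $L$ is not divisible by $p+2$.
\end{cor}

For $p=0$ the first condition reads $h^0(L)>32$.
Over $\C$, Ito \cite{Ito22} proved that this bound suffices for \emph{general} $(X,L)$. It is sharp, because a polarization of type $(2,4,4)$ is never projectively normal \cite{Rub}.
We also extend \cite[Corollary 1.4]{Ito} to positive characteristic.

\begin{cor}\label{cor_bpf}
In any characteristic, an ample line bundle $L$ with $h^0(L)\geq5$ on an abelian threefold has a base point if and only if $(L^2.S)\leq4$ for some abelian surface $S$ or $(L.C)=1$ for some elliptic curve $C$.
\end{cor}

The optimal conditions in dimensions $d=1,2,3$ are therefore $\chi(B_t|_Y)>2^{d-1}$.
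This pattern fails for $d=4$ (Example \ref{ex_sharp}), and we do not determine the optimal constants for $d\geq4$.

Our tool is the generalized Bogomolov--Gieseker inequality conjectured in \cite{BMT}.
For complex abelian threefolds it was proved in \cite{MP} (for principal polarizations and Picard number one) and in \cite{BMS}.
In positive characteristic we rely on the preprint \cite{Sun} of H.~M.~Sun.
The idea of turning a base point of $L$ into an extension of $L\otimes\cali_o$ by $\calo_X[1]$, and then destabilizing it, is due to Arcara--Bertram \cite{AB} and Bayer--Bertram--Macr\`i--Toda \cite{BBMT}.
It gave a criterion for line bundles with $(L^3)>49$ and with conditions on all curves and on divisors \cite[Theorem 4.1]{BBMT}, \cite[Corollary 1.2]{Sun}. The number $24$ already appears there, for extensions that are never destabilized.
Bpf thresholds were studied through stability conditions on surfaces in \cite{Roj}, and through semihomogeneous bundles in \cite{AP}.
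We form the extension with a semihomogeneous bundle of arbitrary rank in place of $L$, and we analyze its last Harder--Narasimhan factor at one suitably chosen point.
This factor produces a line bundle $L$ with a base point such that $L-B_t$ is nef. The integrality of $\chi(L)$ then gives the optimal constant.

Here is the plan of the paper.
Section \ref{sec_prelim} collects facts on Bpf thresholds and tilt stability.
In Section \ref{sec_quotient} we pass to quotient abelian varieties, which disposes of abelian subvarieties of small degree.
Section \ref{sec_lemmas} contains three lemmas on intersection numbers.
We study the destabilizing quotient in Section \ref{sec_destab}, and complete the proofs in Section \ref{sec_proof}.
We do not use Theorem \ref{thm_Ito}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Bpf thresholds and semihomogeneous bundles}

Let $X$ be an abelian variety of dimension $g$ with origin $o$, and let $\mu_n$ be multiplication by $n$.
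We write $\cali_o$ and $\calo_o$ for the ideal sheaf and the structure sheaf of $o$.
A \emph{class} is an element $B\in\NS(X)\otimes\Q$, and $\chi(B)=(B^g)/g!$.
A coherent sheaf $\calf$ is \emph{IT(0)} if $H^i(\calf\otimes P)=0$ for all $i>0$ and $P\in\Pic^0(X)$.
We say that $\calf\langle B\rangle$ is IT(0) if $\mu_n^*\calf\otimes M$ is IT(0), where $M$ is a line bundle of class $n^2B$.
The first assertion below can serve as the definition of $\beta(l)$.

\begin{thm}[{\cite[Section 8]{JP}, \cite[Theorem 1.1, Lemma 3.3]{Cau}}]\label{thm_JPC}
Let $L$ be an ample line bundle of class $l$.
\begin{enumerate}
\item For $t\in\Q_{>0}$, we have $\beta(l)<t$ if and only if $\cali_o\langle tl\rangle$ is IT(0).
\item We have $\beta(l)\leq1$, with equality if and only if $L$ has a base point.
\item If $\beta(l)<1/(p+2)$ for an integer $p\geq0$, then $L$ has property $(N_p)$.
\end{enumerate}
\end{thm}

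We put $\beta(tl)=\beta(l)/t$. Thus, for an ample class $B$, the inequality $\beta(B)<1$ means that $\cali_o\langle B\rangle$ is IT(0).
On an elliptic curve this is equivalent to $\deg B>1$.

\begin{defn}
A nonzero vector bundle $\cale$ on $X$ has \emph{slope $B$} if, for some isogeny $f\colon X'\to X$, the bundle $f^*\cale$ has a filtration whose graded pieces are line bundles of class $f^*B$.
\end{defn}

These are the semihomogeneous bundles of \cite{Muk}, but we need only the following direct consequences of the definition.
If $M$ has class $n^2B$, then $\mu_{n*}M$ has slope $B$, because $\mu_n^*\mu_{n*}M$ is filtered by translates of $M$.
If $\cale$ has slope $B$, then $\ch(\cale)=\rk\cale\cdot e^B$ numerically, $\cale$ is slope semistable for every polarization, and the restriction of $\cale$ to an abelian subvariety $Y$ has slope $B|_Y$.
Moreover, for any morphism $\gamma\colon\Gamma\to X$ from a smooth projective curve,
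\begin{equation}\label{eq_nef}
\text{every quotient line bundle of $\gamma^*\cale$ has degree at least $\deg\gamma^*B$.}
\end{equation}

The next lemma is known over $\C$ (see \cite{Ito,AP}). We include a proof valid in every characteristic.

\begin{lem}\label{lem_IT0}
Let $B$ be an ample class and $\calf$ a coherent sheaf on $X$.
\begin{enumerate}
\item For an isogeny $f\colon X'\to X$, $\calf\langle B\rangle$ is IT(0) if and only if $f^*\calf\langle f^*B\rangle$ is IT(0).
\item If $\cale$ has slope $B$, then $\calf\langle B\rangle$ is IT(0) if and only if $\calf\otimes\cale$ is IT(0).
\item If $\beta(B)<1$, then $\beta(B|_Y)<1$ for each nonzero abelian subvariety $Y$, and $\beta(B+N)<1$ for each nef class $N$.
\item If $\beta(B)\geq1$, there are a bundle $\cale$ of slope $B$ and an exact sequence
\begin{equation}\label{eq_K}
0\to K\to\cale\to\calo_o\to0\qquad\text{with}\quad H^1(K)\neq0.
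\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\calg$ be a nonzero iterated extension of elements of $\Pic^0(X)$. We claim that $\calf$ is IT(0) if and only if $\calf\otimes\calg$ is.
The ``only if'' part is clear.
If $\calf$ is not IT(0), take the largest $i>0$ such that $H^i(\calf\otimes P)\neq0$ for some $P\in\Pic^0(X)$.
After a twist we may assume that $P$ is the last quotient of $\calg$. Then $H^i(\calf\otimes\calg)$ surjects onto $H^i(\calf\otimes P)$, and the claim follows.

The bundle $f_*\calo_{X'}$ is translation invariant, so it is such an iterated extension \cite[Theorem 4.17]{Muk}.
As $f^*\colon\Pic^0(X)\to\Pic^0(X')$ is onto, $\calf$ is IT(0) if and only if $f^*\calf$ is.
This gives (1), and shows that the definition of IT(0) for $\calf\langle B\rangle$ does not depend on $n$.
Assertion (2) follows from the claim after pulling back by a suitable isogeny.

A bundle $\cale$ of slope $B$ is IT(0). So by (2), $\beta(B)<1$ holds exactly when every $\cale\otimes P$ is globally generated at $o$.
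This condition passes to $Y$.
If it fails, then after a twist some surjection $\cale\to\calo_o$ kills $H^0(\cale)$, which gives (4).

Finally, choose $n$ such that $n^2B$ is integral and $n^2N$ is represented by an effective divisor $D$, possibly zero.
The inequality $\beta(B)<1$ says that the sections of every line bundle of class $n^2B$ surject onto its restriction to the finite scheme $\ker\mu_n$.
Multiplying by the equation of a translate of $D$ which misses $\ker\mu_n$, we get the same for $n^2(B+N)$.
\end{proof}

\subsection{Tilt stability}

Fix an ample class $B$. For $F\in\mathrm{D}^b(X)$ and a real polynomial $P(x)=\sum_{i\leq g}c_ix^i$, put
\[
v_i(F)=\frac{i!\,(B^{g-i}.\ch_iF)}{(B^g)},\qquad \pair{F}{P}=\sum_ic_iv_i(F).
\]
For a divisor class $D$ we put $v_i(D)=(B^{g-i}.D^i)/(B^g)$, which agrees with $v_i(\calo_X(D))$.
We have $\pair{\calo_X}{P}=P(0)$, and $\pair{\cale}{P}=\rk\cale\cdot P(1)$ if $\cale$ has slope $B$. Also $v_g(\calo_o)=1/\chi(B)$.

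Slope stability of sheaves refers to $\mu=v_1/v_0$, with $\mu=+\infty$ on torsion sheaves. We write $\mu^+$ and $\mu^-$ for the largest and smallest Harder--Narasimhan slopes.
Bogomolov's inequality holds on abelian varieties in every characteristic \cite{MR,Lan}; see \cite[Corollary 2.6]{Sun}.
With the Hodge index theorem it gives
\begin{equation}\label{eq_Bog}
v_0v_2\leq v_1^2\qquad\text{for torsion-free slope semistable sheaves.}
\end{equation}

Now let $g=3$, and fix rational numbers $b$ and $\alpha>0$.
The abelian category $\Coh^b(X)$ consists of the complexes $F$ with cohomology in degrees $-1,0$ such that $\mu^+(\calh^{-1}F)\leq b<\mu^-(\calh^0F)$.
On it $\pair{F}{x-b}\geq0$, and the tilt slope is
\[
\nu(F)=\frac{\pair{F}{(x-b)^2-\alpha^2}}{\pair{F}{x-b}},
\]
with $\nu(F)=+\infty$ if the denominator vanishes.
An object $F$ is \emph{$\nu$-semistable} if $\nu(F')\leq\nu(F/F')$ for all nonzero proper subobjects $F'$.
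If $\nu(F)$ is finite, we define the \emph{roots} $u(F)<b<w(F)$ by
\[
P_F(x):=(x-b)^2-\nu(F)(x-b)-\alpha^2=(x-u(F))(x-w(F)).
\]
Both roots are increasing functions of $\nu(F)$. They satisfy $(b-u(F))(w(F)-b)=\alpha^2$, and $\pair{F}{P_F}=0$.
They are the endpoints of the numerical wall of $F$ through $(b,\alpha)$; such root coordinates are used systematically by C.~Li \cite{Li}.

\begin{thm}[\cite{BMT,BMS,Sun}]\label{thm_BMT}
On an abelian threefold, every object of $\Coh^b(X)$ has a Harder--Narasimhan filtration for $\nu$.
If $F$ is $\nu$-semistable with $\nu(F)<+\infty$, then $\pair{F}{xP_F}\leq0$.
\end{thm}

In the usual notation, this inequality is
\[
\alpha^2\big((B^2.\ch_1^b)^2-2(B^3)\ch_0\,(B.\ch_2^b)\big)+4(B.\ch_2^b)^2-6(B^2.\ch_1^b)\ch_3^b\geq0,\qquad \ch^b=e^{-bB}\ch(F).
\]
Over $\C$ it is \cite[Theorems 1.1 and 4.2]{BMS}.
In any characteristic, \cite[Theorem 1.1]{Sun} proves it for stable objects with $\nu=0$.
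The general case follows formally, as in \cite[Section 4]{BMS}: $F$ stays semistable along its numerical wall, and one applies the special case to its stable factors at the top of the wall.

\begin{lem}\label{lem_roots}
Let $F$ be $\nu$-semistable of finite slope, with roots $u<w$. Put $G=\calh^{-1}F$ and $T=\calh^0F$.
\begin{enumerate}
\item $G$ is reflexive, $\pair{G}{P_F}\geq0$, $\mu^+(G)\leq u$ and $\mu^-(T)\geq w$.
\item The numbers $\pair{F}{x-u}$ and $\pair{F}{x-w}$ are nonnegative. If $P$ has degree at most $3$ and its coefficient of $x^3$ is nonnegative, then
\[
(w-u)\pair{F}{P}\leq P(w)\pair{F}{x-u}-P(u)\pair{F}{x-w}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every nonzero subobject $F'\subset F$ has finite slope and satisfies $\pair{F'}{P_F}\leq0$.
The sheaf $G^{**}/G$ is a subobject of $G[1]\subset F$ of infinite slope, so it is zero.
Taking $F'=G[1]$ gives $\pair{G}{P_F}\geq0$.
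Likewise $\pair{G'}{P_F}\geq0$ for the maximal destabilizing subsheaf $G'\subset G$.
By \eqref{eq_Bog} we get $P_F(\mu(G'))\geq0$. Since $\mu(G')\leq b$, this means $\mu(G')\leq u$.
If $T$ has positive rank, its minimal destabilizing quotient $T'$ is a quotient of $F$ in $\Coh^b(X)$. So $\pair{T'}{P_F}\geq0$, and $\mu(T')\geq w$ follows in the same way.

(2) The first assertion follows from (1). For the second, write
\[
P=(cx+c')P_F+\frac{P(w)(x-u)-P(u)(x-w)}{w-u}\qquad(c\geq0)
\]
and apply Theorem \ref{thm_BMT}.
\end{proof}

\section{Bpf thresholds and quotient abelian varieties}\label{sec_quotient}

Let $B$ be an ample class on an abelian variety $X$, and let $0\neq Y\subsetneq X$ be an abelian subvariety.
Poincar\'e's reducibility theorem gives an abelian subvariety $Y'$ such that the addition map $f\colon Y\times Y'\to X$ is an isogeny and $f^*B=B|_Y\boxtimes B|_{Y'}$.
The projection $\tau\colon Y'\to X/Y$ is an isogeny of the same degree as $f$.
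We define an ample class $B_{X/Y}$ on $X/Y$ by $\tau^*B_{X/Y}=B|_{Y'}$.
This construction commutes with restriction to an abelian subvariety $S$ with $Y\subsetneq S\subset X$. Comparing degrees, we find
\begin{equation}\label{eq_chi_quot}
\chi(B_{X/Y}|_{S/Y})=\chi(B|_S)/\chi(B|_Y).
\end{equation}
The following lemma is in the spirit of \cite[Lemma 4.3, Proposition 6.6]{Ito}.

\begin{lem}\label{lem_quotient}
If $\beta(B|_Y)<1$ and $\beta(B_{X/Y})<1$, then $\beta(B)<1$.
\end{lem}

\begin{proof}
Let $\cale$ have slope $B$.
We have $f^*\cali_Y=\calo_Y\boxtimes\tau^*\cali_{o}$, where $\cali_o$ is taken on $X/Y$.
By the K\"unneth formula and Lemma \ref{lem_IT0} (1), (2), the sheaf $\cali_Y\otimes\cale$ is IT(0).
The sheaf $\cali_{o/Y}\otimes\cale$ is IT(0) because $\cale|_Y$ has slope $B|_Y$.
We conclude from the sequence $0\to\cali_Y\to\cali_o\to\cali_{o/Y}\to0$.
\end{proof}

Over $\C$ the next statement is known \cite{Ito18,Cau}. A variant of Reider's argument proves it in every characteristic.

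\begin{prop}\label{prop_surface}
Let $B$ be an ample class on an abelian surface $X$. If $\chi(B)>2$ and $(B.C)>1$ for all elliptic curves $C\subset X$, then $\beta(B)<1$.
\end{prop}

\begin{proof}
Put $\chi=\chi(B)$ and suppose that $\beta(B)\geq1$.
Lemma \ref{lem_quotient} and \eqref{eq_chi_quot} give $(B.C)\geq\chi>2$ for every elliptic curve $C$.
A curve $\Gamma$ which is not a translate of an elliptic curve has $(\Gamma^2)\geq2$, so $(B.\Gamma)>2$ by the Hodge index theorem.
Thus $(B.D)>2$ for all effective $D\neq0$.

Take $K\subset\cale$ as in \eqref{eq_K}, and let $r=\rk\cale$.
By Serre duality there is a nonsplit extension $0\to\calo_X\to V\to K\to0$.
Let $r_i$ and $m_i\in[0,1]$ be the ranks and slopes of the Harder--Narasimhan factors of $V$.
We have $\sum r_i=r+1$ and $\sum r_im_i=r$, and \eqref{eq_Bog} gives $\sum r_im_i^2\geq v_2(V)=r-1/\chi$. Hence
\[
\sum r_i(1-m_i)=1,\qquad\sum r_im_i(1-m_i)\leq1/\chi.
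\]
So the last factor has slope at most $1/\chi<1/2$, and therefore has rank one. Write it as $M\otimes\cali_Z$ with $M$ a line bundle and $Z$ finite.
It is not a quotient of $K$, so the map $\calo_X\to M\otimes\cali_Z$ is nonzero.
Since $(B.M)\leq(B^2)/\chi=2$, this map is an isomorphism.
Then the extension splits, a contradiction.
\end{proof}

\begin{cor}\label{cor_minimal}
Let $B$ be an ample class on an abelian threefold $X$. Suppose that $\beta(B)\geq1$ and that $\beta(B|_Y)<1$ for all abelian subvarieties $0\neq Y\subsetneq X$. Then
\begin{equation}\label{eq_H}
\chi(B|_S)\geq\chi(B),\qquad(B.C)\geq\chi(B)/2
\end{equation}
for all abelian surfaces $S$ and elliptic curves $C$ in $X$.
\end{cor}

\begin{proof}
By Lemma \ref{lem_quotient}, $\beta(B_{X/Y})\geq1$ for every such $Y$.
For $Y=S$ this says $\chi(B)/\chi(B|_S)\leq1$.
For $Y=C$, every elliptic curve in $X/C$ has the form $S/C$, and its degree is $\chi(B|_S)/(B.C)\geq\chi(B_{X/C})$.
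So Proposition \ref{prop_surface} forces $\chi(B)/(B.C)=\chi(B_{X/C})\leq2$.
\end{proof}

\section{Three lemmas on intersection numbers}\label{sec_lemmas}

In this section $X$ is an abelian threefold, and $B$ is an ample class which satisfies \eqref{eq_H} and $\chi:=\chi(B)\geq4$.
Note that $v_1(D)=(B^2.D)/(6\chi)$ for a divisor $D$. For a sheaf $T$ of dimension one with associated cycle $[T]$, we have $v_2(T)=(B.[T])/(3\chi)$.

\begin{lem}\label{lem_divisor}
Let $D\subset X$ be a prime divisor. If $D$ is a translate of an abelian surface, then $v_1(D)\geq1/3$ and $(B^2.D)\geq8$.
Otherwise $(B^2.D)>9$, that is, $v_1(D)>3/(2\chi)$.
\end{lem}

\begin{proof}
The first case is \eqref{eq_H}.
In the second case, either $D$ is ample, or it is the pullback of an ample divisor $\bar D$ on $X/C$ for an elliptic curve $C$.
If $D$ is ample, then $(B^2.D)^3\geq(B^3)^2(D^3)\geq24^2\cdot6>9^3$.
If not, then $(B.D^2)=(\bar D^2)(B.C)\geq4$, and so $(B^2.D)^2\geq(B^3)(B.D^2)\geq96$.
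\end{proof}

\begin{lem}\label{lem_curve}
Let $\Gamma\subset X$ be an integral curve. If $\Gamma$ is a translate of an elliptic curve, then $v_2(\calo_\Gamma)\geq1/6$ and $(B.\Gamma)\geq2$. Otherwise $(B.\Gamma)>3$.
Consequently, a pure one-dimensional sheaf $T$ with $v_2(T)\leq1/\chi$ is a line bundle on a translate of an elliptic curve.
\end{lem}

\begin{proof}
The first case is \eqref{eq_H}. In the second case $D=\Gamma+\Gamma$ is a surface.
If $D$ is a translate of an abelian surface, then a translate of $\Gamma$ lies on that surface, with self-intersection at least $2$. Hence $(B.\Gamma)^2\geq2(B^2.D)\geq16$.
Otherwise, let $\tilde\Gamma$ be the normalization of $\Gamma$. The addition map $\sigma\colon\tilde\Gamma\times\tilde\Gamma\to D$ has degree at least $2$, and $\sigma^*B$ has degree $(B.\Gamma)$ on both rulings.
By Lemma \ref{lem_divisor} and the Hodge index theorem,
\[
18<2(B^2.D)\leq((\sigma^*B)^2)\leq2(B.\Gamma)^2.
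\]
For the last assertion, $(B.[T])\leq3$. So $[T]$ is a translate of an elliptic curve, with multiplicity one.
\end{proof}

\begin{lem}\label{lem_Hodge}
Let $M$ be a class with $v_1(M)\geq0$. If $(M.C)\leq0$ for some elliptic curve $C\subset X$, then $v_2(M)\leq\frac34v_1(M)^2$.
\end{lem}

\begin{proof}
After an isogeny we may assume that $X=C\times S$ and $B=B_1+B_2$, where $B_1$ and $B_2$ come from $C$ and $S$.
For the form $M_1*M_2=3(B.M_1.M_2)/(B^3)$ we have $B_1*B_1=0$ and $B_1*B_2=B_2*B_2=1$.
Write $M=e_1B_1+e_2B_2+M'$ with $M'$ orthogonal to $B_1$ and $B_2$. Then $M'*M'\leq0$ by the Hodge index theorem.
Moreover $e_1=M*(B_2-B_1)=3(M.B_2^2)/(B^3)\leq0$, and $m=v_1(M)$ satisfies $3m=e_1+2e_2$.
Therefore
\[
3v_2(M)\leq e_2(e_2+2e_1)=\tfrac34(3m^2+2me_1-e_1^2)\leq\tfrac94m^2.\qedhere
\]
\end{proof}

\section{A destabilizing quotient}\label{sec_destab}

We keep the assumptions of Section \ref{sec_lemmas}, and we suppose in addition that $\beta(B)\geq1$.
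Take $K\subset\cale$ as in \eqref{eq_K}, and let $r=\rk\cale$.
We use tilt stability at the point
\[
\alpha=\frac1{20},\qquad b=\begin{cases}13/16&\text{if }\chi<5,\\ 7/10&\text{if }\chi\geq5.\end{cases}
\]
By Serre duality $\Ext^2(K,\calo_X)\neq0$. So there is a nonsplit exact sequence
\begin{equation}\label{eq_F}
0\to\calo_X[1]\to F\to K\to0
\end{equation}
in $\Coh^b(X)$.
If $P$ has degree at most $3$ and $c$ is its coefficient of $x^3$, then
\begin{equation}\label{eq_vF}
\pair{F}{P}=rP(1)-P(0)-c/\chi.
\end{equation}

Both ends of \eqref{eq_F} are $\nu$-semistable.
Indeed, $u(\calo_X[1])=0$, and by Lemma \ref{lem_roots} (1) a semistable object of finite slope which receives a nonzero map from $\calo_X[1]$ has $u\geq0$.
Similarly $w(K)=1$, and a semistable object with a nonzero map to $K$ has finite slope and $w\leq1$.
We apply these remarks to the last Harder--Narasimhan factor of $\calo_X[1]$ and to the first one of $K$.

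As $w(\calo_X[1])=b+\alpha^2/b<1$, we have $\nu(\calo_X[1])<\nu(K)$.
So the slopes of the Harder--Narasimhan factors $F_i$ of $F$ lie between these two numbers.
Let $Q$ be the last factor, with roots $u<w$, and let $u_i<w_i$ be the roots of $F_i$. Then
\begin{equation}\label{eq_interlace}
0\leq u\leq u_i<b<w\leq w_i\leq1.
\end{equation}
The following two inequalities are the heart of the proof. They do not involve the rank $r$.

\begin{lem}\label{lem_key}
We have
\begin{equation}\label{eq_key}
uw\leq1/\chi\qquad\text{and}\qquad(1-u)\pair{Q}{x-w}\leq w.
\end{equation}
\end{lem}

\begin{proof}
Let $P$ be $(x-1)(x-u)(x-w)$ or $(x-1)(x-w)$.
In both cases \eqref{eq_interlace} gives $P(u_i)\geq0\geq P(w_i)$. Hence $\pair{F_i}{P}\leq0$ for every $i$, by Lemma \ref{lem_roots} (2).
For the cubic polynomial, summing and using \eqref{eq_vF} gives $uw-1/\chi\leq0$.
The quadratic polynomial equals $P_Q-(1-u)(x-w)$, so
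\[
-w=\pair{F}{P}\leq\pair{Q}{P}=-(1-u)\pair{Q}{x-w}.\qedhere
\]
\end{proof}

We now locate the roots of $Q$. Since $u<1/(\chi b)$ and $w=b+\alpha^2/(b-u)$, we obtain
\begin{equation}\label{eq_numbers}
\begin{array}{llll}
u<4/13,& b-u>1/2,& w<b+1/200<9/11&\text{if }\chi<5,\\[1mm]
u<2/7,& b-u>2/5,& w<b+1/160<5/7&\text{if }\chi\geq5.
\end{array}
\end{equation}
In both cases $w-u>2/\chi$, and hence
\begin{equation}\label{eq_common}
0\leq u<\frac4{13},\qquad\frac7{10}<w<\frac9{11},\qquad w-u>2uw.
\end{equation}
We also have $u<1/3$ and $u<10/(7\chi)$. So Lemma \ref{lem_divisor} shows that
\begin{equation}\label{eq_nodivisor}
v_1(D)>u\quad\text{for every effective divisor }D\neq0.
\end{equation}

Put $G=\calh^{-1}Q$ and $T=\calh^0Q$. The sheaf $T$ is a quotient of $K$.
The composite $\calo_X[1]\to F\to Q$ is nonzero, for otherwise $Q$ would be a quotient of $K$ and we would have $w\geq1$.
It gives a nonzero section $s\colon\calo_X\to G$.

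\begin{prop}\label{prop_G}
The section $s$ is an isomorphism.
\end{prop}

\begin{proof}
The saturation of the image of $s$ is $\calo_X(D)$ with $D$ effective and $v_1(D)\leq\mu^+(G)\leq u$.
By \eqref{eq_nodivisor}, $D=0$. It therefore suffices to prove that $\rk G=1$.
Since $\pair{T}{x-w}\geq0$, the second inequality in \eqref{eq_key} gives
\begin{equation}\label{eq_Gbound}
(1-u)\big(w\rk G-v_1(G)\big)\leq w.
\end{equation}

If $\rk G\geq3$, this implies $3(1-u)(w-u)\leq w$, that is, $w(2-3u)\leq3u(1-u)$.
By \eqref{eq_common}, the left side is greater than $2/3$ and the right side is less than $2/3$. So this case does not occur.

Suppose that $\rk G=2$. As $G$ is reflexive, there is an exact sequence
\begin{equation}\label{eq_Serre}
0\to\calo_X\to G\to M\otimes\cali_Z\to0,
\end{equation}
where $M$ is a line bundle and $Z$ is empty or a Cohen--Macaulay curve.
Put $m=v_1(M)$ and $h=2uw/(u+w)$. We claim that
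\begin{equation}\label{eq_m}
u\leq h<m\leq2u<w.
\end{equation}
Only $h<m$ needs an argument. By \eqref{eq_Gbound} we have $m\geq w(1-2u)/(1-u)$, and this exceeds $h$ because
\[
(1-2u)(u+w)-2u(1-u)=w-u-2uw>0.
\]
Next, the inequality $\pair{G}{P_Q}\geq0$ of Lemma \ref{lem_roots} reads
\begin{equation}\label{eq_z}
v_2(\calo_Z)\leq v_2(M)-(u+w)m+2uw=v_2(M)-(u+w)(m-h).
\end{equation}

\medskip\noindent
\textbf{Case 1}: $Z$ is empty.
Then $(B.M^2)>0$ by \eqref{eq_z}. As $c_1(G)=M$ and $c_2(G)=0$, Bogomolov's inequality shows that $G$ is not slope semistable.
Take a line bundle $M'\subset G$ with $v_1(M')>m/2>0$.
It maps nontrivially to $M$, so $M'=M(-D)$ with $D$ effective and $v_1(D)<m/2\leq u$.
By \eqref{eq_nodivisor}, $D=0$. Then $v_1(M')=m>u$, which contradicts $\mu^+(G)\leq u$.

\medskip\noindent
\textbf{Case 2}: $Z$ is a curve.
The Hodge index theorem gives $v_2(M)\leq m^2$. By \eqref{eq_m} and \eqref{eq_z},
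\[
v_2(\calo_Z)\leq uw+(m-u)(m-w)<uw\leq1/\chi.
\]
By Lemma \ref{lem_curve}, $Z$ is a translate of an elliptic curve and $v_2(\calo_Z)\geq1/6$.
Dualizing \eqref{eq_Serre}, we get an exact sequence
\[
\calo_X\to\omega_Z\otimes M^{-1}\to\mathcal{E}xt^1(G,\calo_X)\to0,
\]
whose last term has finite length. Hence $(M.Z)\leq0$.
Lemma \ref{lem_Hodge} and \eqref{eq_z} now give
\[
v_2(\calo_Z)\leq\phi(m),\qquad\text{where }\phi(y)=\tfrac34y^2-(u+w)(y-h).
\]
The function $\phi$ decreases for $y\leq\frac23(u+w)$, and $h<m\leq2u<\frac23(u+w)$. So $\phi(m)<\phi(h)=\frac34h^2$.
The inequality $w-u>2uw$ is equivalent to $h<w/(1+w)$, and $w/(1+w)<9/20$.
Thus $v_2(\calo_Z)<243/1600<1/6$, a contradiction.
\end{proof}

\begin{prop}\label{prop_T}
The quotient $T$ of $K$ has positive rank and has no nonzero subsheaf of finite length. Moreover $H^1(T)\neq0$, and
\begin{equation}\label{eq_T}
\pair{T}{(x-u)(x-w)}=uw,\qquad(1-u)\pair{T}{x-w}\leq uw.
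\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop_G} we have an exact sequence $0\to\calo_X[1]\to Q\to T\to0$.
So \eqref{eq_T} follows from $\pair{Q}{P_Q}=0$ and \eqref{eq_key}.
A splitting $Q\to\calo_X[1]$ would split \eqref{eq_F}. Hence $\Ext^2(T,\calo_X)\neq0$, that is, $H^1(T)\neq0$.
A subsheaf of $T$ of finite length lifts to $Q$, because its $\Ext^2$ with $\calo_X$ vanishes. It has infinite slope, so it is zero.
It remains to exclude the cases $\dim T=1$ and $\dim T=2$.

Suppose that $\dim T=1$. Then $v_2(T)=uw\leq1/\chi$. By Lemma \ref{lem_curve}, $T$ is a line bundle on a translate $Z$ of an elliptic curve.
The sheaf $\bar T=\cale/\ker(K\to T)$ is an extension of $\calo_o$ by $T$.
Modulo its finite length part it is a line bundle on $Z$, and this line bundle has degree at least $(B.Z)\geq2$ by \eqref{eq_nef}.
So $\deg T=\chi(\bar T)-1\geq1$, which contradicts $H^1(T)\neq0$.

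Suppose that $\dim T=2$. Then $v_1(T)\leq uw/(1-u)<13/(9\chi)$, so $(B^2.c_1(T))<9$.
By Lemma \ref{lem_divisor}, the two-dimensional cycle of $T$ is a translate $S$ of an abelian surface, with multiplicity one.
Let $T'$ be the quotient of $T$ by its maximal subsheaf of dimension at most one.
It is a torsion-free sheaf of rank one on $S$, and it is a quotient of $\cale|_S$ away from $o$.
Applying \eqref{eq_nef} to a general curve in a multiple of $B|_S$, we see that the first Chern class of $T'$ on $S$ has $B$-degree at least $(B^2.S)$.
Since $S$ has trivial normal bundle, this means $v_2(T')\geq2v_1(S)$.
As $v_2(T)\geq v_2(T')$ and $v_1(T)=v_1(S)\geq1/3$, we get
\[
\frac14\geq uw=v_2(T)-(u+w)v_1(T)\geq\frac{2-u-w}3.
\]
This is impossible, because $u+w<4/13+9/11<5/4$.
\end{proof}

\section{Proof of Theorem \ref{main_thm}}\label{sec_proof}

\begin{prop}\label{prop_L}
Let $B$ be an ample class on an abelian threefold $X$ which satisfies \eqref{eq_H}, $\chi(B)\geq4$ and $\beta(B)\geq1$.
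Then $\chi(B)<5$, and there is a line bundle $L$ with a base point such that $L-B$ is nef.
\end{prop}

\begin{proof}
We use the notation of Section \ref{sec_destab}.
Since $K$ is slope semistable with $\mu(K)=1$, we have $v_1(T)\geq\rk T$. So \eqref{eq_T} gives
\begin{equation}\label{eq_rank}
\rk T\cdot(1-u)(1-w)\leq uw.
\end{equation}
As $\rk T\geq1$, this implies $u+w\geq1$. By \eqref{eq_numbers}, the case $\chi\geq5$ is excluded.
Hence $\chi<5$ and $(B^3)<30$.
If $\rk T\geq2$, the left side of \eqref{eq_rank} is greater than $2\cdot\frac9{13}\cdot\frac2{11}=\frac{36}{143}>\frac14\geq uw$.
Therefore $\rk T=1$, and \eqref{eq_T} becomes
\begin{equation}\label{eq_rank_one}
v_2(T)=(u+w)v_1(T),\qquad v_1(T)\leq\frac w{1-u}<\frac{13}{11}.
\end{equation}

Let $T_0\subset T$ be the torsion subsheaf. Write $T/T_0=L\otimes\cali_W$, where $L$ is a line bundle and $\dim W\leq1$.
As $v_1(L)\geq1$, we have $v_1(T_0)<2/11$.
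By Lemma \ref{lem_divisor}, every prime divisor has $v_1>3/10$. So $\dim T_0\leq1$.
Put $N=L-B$ and $\delta=v_1(N)$. Then $0\leq\delta<2/11$.

The map $K\to L$ extends to $\cale\to L$, since $\Ext^1(\calo_o,L)=0$. Let $L\otimes\cali_{W'}$ be its image, so that $W'\subset W$.
A general translate of any given curve misses $W'$, and therefore $N$ is nef by \eqref{eq_nef}.

We claim that $W'$ is empty.
Let $\sigma\colon\tilde X\to X$ be the blow-up of $\cali_{W'}$, with exceptional Cartier divisor $E$.
The line bundle $\sigma^*L(-E)$ is a quotient of $\sigma^*\cale$, so $\sigma^*N-E$ is nef by \eqref{eq_nef}.
If $\dim W'=1$, then $-\sigma_*(E^2)$ is a nonzero effective $1$-cycle. From $((\sigma^*N-E)^2.\sigma^*B)\geq0$ and Lemma \ref{lem_curve} we get $(B.N^2)\geq2$.
If $\dim W'=0$, then $((\sigma^*N-E)^3)\geq0$ gives $(N^3)\geq(E^3)\geq1$.
Both are impossible, because the Hodge type inequalities give
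\[
(B.N^2)\leq\delta^2(B^3)<1,\qquad(N^3)\leq\delta^3(B^3)<1.
\]
So $\cale\to L$ is surjective. Since $K$ has colength one in $\cale$, the scheme $W$ is empty or is the reduced point $o$.

Now $v_2(L)=1+2\delta+v_2(N)\geq1+2\delta$. Hence \eqref{eq_rank_one} yields
\[
v_2(T_0)=v_2(T)-v_2(L)\leq(u+w)(1+\delta)-1-2\delta\leq u+w-1<\frac{18}{143}<\frac16.
\]
The sheaf $T_0$ has no subsheaf of finite length, so Lemma \ref{lem_curve} shows that $T_0=0$.
Thus $H^1(L\otimes\cali_W)=H^1(T)\neq0$.
As $L=B+N$ is ample, $H^1(L)=0$. It follows that $W=\{o\}$ and that $o$ is a base point of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_iff}]
Put $B=tl$. Each of (a) and (b) implies $\beta(B)\geq1$, by Lemma \ref{lem_IT0} (3) and Theorem \ref{thm_JPC} (2).

Conversely, suppose that $\beta(B)\geq1$ and that (a) fails.
By Corollary \ref{cor_minimal} and Proposition \ref{prop_L}, there is a line bundle $L$ with a base point such that $N=L-B$ is nef.
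We have $\beta(L)=1$ and $\chi(L)\geq\chi(B)\geq4$. By Lemma \ref{lem_IT0} (3), $\beta(L|_Y)<1$ for all abelian subvarieties $0\neq Y\subsetneq X$.
So Corollary \ref{cor_minimal} and Proposition \ref{prop_L} also apply to the class of $L$, and they give $\chi(L)<5$.
Since $\chi(L)$ is an integer, $\chi(L)=4$. Now
\[
24=(L^3)\geq(B^3)+3(B^2.N)\geq24
\]
forces $(B^3)=24$ and $(B^2.N)=0$. As $N$ is nef, $N=0$. This is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
The hypotheses give $\beta(B_t|_C)<1$ for every elliptic curve $C$. By Proposition \ref{prop_surface}, they also give $\beta(B_t|_S)<1$ for every abelian surface $S$.
So case (a) of Theorem \ref{thm_iff} does not occur.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor_Np} and \ref{cor_bpf}]
For Corollary \ref{cor_Np}, apply Theorem \ref{main_thm} with $t=1/(p+2)$, and then Theorem \ref{thm_JPC} (3).
For Corollary \ref{cor_bpf}, the ``only if'' part is the case $t=1$ of Theorem \ref{main_thm}.
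Conversely, if $(L^2.S)\leq4$ or $(L.C)=1$, then $L$ has at most $\dim Y$ independent sections on $Y=S$ or $Y=C$. An ample line bundle with so few sections has a base point.
\end{proof}

We finish with the sharpness of Theorem \ref{main_thm}, and with the failure of its naive extension to higher dimensions.

\begin{ex}\label{ex_sharp}
Let $\ell\in\{2,3\}$ and $g=\ell+1$.
Take pairwise non-isogenous elliptic curves $E_1,\dots,E_g$ over $k$, with points $\tau_i\in E_i$ of order $\ell$.
Let $A=\prod E_i$, and identify $A$ with its dual by the theta divisor $\Theta=\sum_i\{x_i=o\}$.
Choose pairwise non-proportional linear forms $\lambda_1,\dots,\lambda_g$ on $\mathbb F_\ell^2$, and put
\[
H=\{(\lambda_1(y)\tau_1,\dots,\lambda_g(y)\tau_g)\mid y\in\mathbb F_\ell^2\}\subset A.
\]
Let $f\colon X\to A$ be the isogeny dual to $A\to A/H$, and let $L=f^*\calo_A(\Theta)$.

The sheaf $f_*\calo_X$ is the direct sum of the line bundles in $\Pic^0(A)$ corresponding to $H$.
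So $|L|$ is spanned by the divisors $f^*(\Theta+\gamma)$ with $\gamma\in H$.
The kernels of the $\lambda_i$ cover $\mathbb F_\ell^2$, so every $\gamma$ has a zero coordinate. Hence $o$ is a base point of $L$.

Every nonzero abelian subvariety $Y\subset X$ maps isogenously onto a partial product $\prod_{i\in I}E_i$.
The degree of this isogeny is $\chi(L|_Y)$. By duality, it is also the order of the image of $H$ in $\prod_{i\in I}E_i$.
Thus $\chi(L|_Y)=\ell$ if $\dim Y=1$, and $\chi(L|_Y)=\ell^2$ if $\dim Y\geq2$.
\begin{enumerate}
\item For $\ell=2$ we get a threefold with $(L^3)=24$, $(L^2.S)=8$ and $(L.C)=2$ for all $S$ and $C$, and with $\beta(L)=1$.
So the exception in Theorem \ref{main_thm} occurs over every $k$.
\item For $\ell=3$ we get a fourfold with $\chi(L)=9$ and $\beta(L)=1$, although $\chi(L|_Y)>2^{\dim Y-1}$ for all nonzero abelian subvarieties $Y$.
\end{enumerate}
\end{ex}

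\begin{rem}
Over $\C$, a very general polarized abelian threefold of type $(1,2,2)$ is simple, and its polarization has base points \cite[Corollary 2.6]{NR}.
It satisfies $\beta(l)^3\chi(l)=4$. So the constant $24$ cannot be lowered even for simple threefolds.
\end{rem}

\end{document}
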